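\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Cocycles on graded groups and a short proof of the inverse theorem for the Gowers norms in bounded exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szegedy showed that a bounded function with large $U_{k+1}$ norm on a finite abelian group of bounded exponent correlates with a phase polynomial of degree $k$ on an extension of the same rank. The known proofs rest on the structure theory of nilspaces or of Host--Kra factors. We give a short, self-contained proof that uses neither. It is an induction on $k$ whose main tools are the spectral theorem, the Cauchy--Schwarz inequality and a majority vote. The Tao--Ziegler theorem in high characteristic follows in a few lines.
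\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Sz} Szegedy proved an inverse theorem for the Gowers norms on abelian groups of bounded exponent, in which the correlating polynomial lives on an extension of the group. His proof starts from the regularity lemma of \cite{Sz4}, which depends on the theory of compact nilspaces \cite{NP}. The later proof by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS} starts from the general nilspace inverse theorem of \cite{CS}. Jamneshan, Shalom and Tao obtained a version of the theorem from Host--Kra theory and a correspondence principle \cite{JST1}, and then showed that the extension can be avoided \cite{JST2}. Each of these proofs takes a large structure theory as its input.

Here we prove the theorem directly. Beyond textbook algebra and analysis, we quote only the Gowers--Cauchy--Schwarz inequality and the basic properties of the measure on an ultraproduct of finite sets. Both are stated at the start of Section~\ref{sec:gowers}.

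For functions on a finite abelian group we write $(f,g)=\E_xf(x)\overline{g(x)}$ and
$$\Delta_hf(x)=f(x)\overline{f(x+h)},\qquad \|f\|_{U_d}^{2^d}=\E_{x,h_1,\dots,h_d}\Delta_{h_1}\cdots\Delta_{h_d}f(x).$$
A group $A$ has exponent $q$ if $qA=0$, and its rank is the least size of a generating set. An extension of $A$ is an abelian group $B$ with a surjective homomorphism $B\to A$. Through this map, functions on $A$ are also regarded as functions on $B$.

\begin{definition}
A function $\phi$ of absolute value one on an abelian group is a {\bf phase polynomial} of degree $k$ if $\Delta_{h_1}\cdots\Delta_{h_{k+1}}\phi=1$ for all $h_1,\dots,h_{k+1}$.
\end{definition}

\begin{theorem}[Szegedy's inverse theorem]\label{main}
For all $q,k\geq1$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $A$ be a finite abelian group of exponent $q$, and let $f:A\to\mathbb{C}$ satisfy $|f|\leq1$ and $\|f\|_{U_{k+1}}\geq\epsilon$. Then $(f,\phi)\geq\delta$ for some phase polynomial $\phi$ of degree $k$ on a finite extension $B$ of $A$ of the same rank.
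\end{theorem}

We prove a more precise statement. It contains the extended inverse theorem of \cite{Sz}, and, as in \cite{CGS}, the exponent of $B$ does not depend on $\epsilon$.

\begin{theorem}[Extended form]\label{ext}
Let $q,k\geq1$ and $N=q^{k!}$. For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $A$ and $f$ be as in Theorem~\ref{main}, let $n$ be the rank of $A$, and let $B=\Z_N^n\to A$ be a surjective homomorphism. Then there are phase polynomials $\phi_1,\phi_2$ on $B$, of degrees $k-1$ and $k$, such that
$$\phi_1^N=1,\qquad\phi_2^q=1,\qquad|(f,\phi_1\phi_2)|\geq\delta.$$
\end{theorem}

Theorem~\ref{main} follows on multiplying $\phi_1\phi_2$ by a constant. As in \cite{Sz}, we also recover the following result of \cite{TZ}, whose original proof uses the ergodic structure theorem of \cite{BTZ}.

\begin{theorem}[Tao--Ziegler]\label{tz}
Let $p$ be a prime and $0\leq k<p$. For every $\epsilon>0$ there is $\delta>0$ such that every $f:\Z_p^n\to\mathbb{C}$ with $|f|\leq1$ and $\|f\|_{U_{k+1}}\geq\epsilon$ satisfies $|(f,\phi)|\geq\delta$ for some phase polynomial $\phi$ of degree $k$ on $\Z_p^n$ with $\phi^p=1$.
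\end{theorem}

The simplification comes from passing to the extension at the start of the argument. We work on an ultraproduct of groups $\Z_{q^j}^{n_j}$, where every polynomial has a $q$-th root of the same degree. The induction step has four parts.
\begin{enumerate}
\item The spectral theorem gives a function $\chi$ related to $f$, whose derivatives $\Delta_h\chi$ are functions of polynomials of lower degree.
\item One averaging identity shows that $\chi$ may be taken to have finitely many values. It also shows that the alternating product of $\chi$ over a $(k+1)$-cube is determined by the values of lower degree polynomials at the vertices.
\item Suitably chosen, those polynomials are exactly equidistributed in a product of compact abelian groups. The alternating product becomes a cocycle on this product.
\item A majority vote moves the cocycle to a finite quotient. On a free cover of the quotient we integrate it by summation, and this corrects $\chi$ to a phase polynomial.
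\end{enumerate}
The last part also supplies the choice of polynomials needed for part 3 in the next degree. For this reason no general nilspace, tower of group extensions or regularity lemma is ever needed.

Most of the individual devices have precedents, although we prove all of them here. Higher order characters, and the space of kernels used to find them, are due to Szegedy \cite{Sz1,Sz2}. Our existence proof compares two directions of a cube, as Host and Kra do to show that their extensions are abelian \cite{HK}. The averaging identity is in the spirit of Bogdanov and Viola \cite{BV}, and Lemma~\ref{equi} is a limit form of the equidistribution of regular polynomial factors \cite{GT}. The majority vote comes from polynomial testing \cite{AKKLR}. Cocycles on cubes, the triviality of small cocycles and descent to a finite rank factor appear for nilspaces in \cite{NP}; see also \cite{CS}. Lemma~\ref{free} is a cocycle version of the splitting theorem in \cite{Sz}, and Lemma~\ref{lift} is essentially from \cite{Sz4,Sz}. Divisibility of groups of polynomials is a central idea of \cite{JST1}, which is the closest earlier work in overall strategy.

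We do not recover the theorem of \cite{JST2}, and the proof gives no explicit $\delta$. For strong bounds in Theorem~\ref{tz} see Mili\'cevi\'c \cite{Mi}.

\section{Structure of cocycles on graded groups}

The case $q=1$ is trivial, so we fix $q\geq2$. A {\bf $q$-group} is a finite abelian group annihilated by a power of $q$. In this section $Z$ is a $q$-group.

A {\bf graded group} is a product $X=X_1\times\dots\times X_r$ of abelian groups, where $r=0$ is allowed. A {\bf box} is a product $S=S_1\times\dots\times S_d$ of nonempty finite sets. A map $S\to X$ is {\bf graded} if, for every $i$, its $X_i$-component is a sum of maps that each depend on at most $i$ coordinates. The graded maps form a group $M(S,X)$. Composition with a coordinatewise map of boxes takes graded maps to graded maps. In particular, every graded map on a sub-box extends to the whole box.

The elements of $C^d(X)=M(\{0,1\}^d,X)$ are called {\bf cubes}, and $c(\mathbf 0)$ is the {\bf root} of the cube $c$. Equivalently, cubes are the maps whose $X_i$-components have the form
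\begin{equation}\label{expand}
\omega\mapsto\sum_{|I|\leq i}y_I\prod_{s\in I}\omega_s,\qquad y_I\in X_i,
\end{equation}
and the coefficients $y_I$ are unique. We write $(c_0,c_1)$ for the cube with layers $c_0$ and $c_1$ in the first direction.

\begin{definition}
A function $\rho:C^d(X)\to Z$ is a {\bf cocycle} if it is invariant under permutations of the $d$ coordinates and
\begin{equation}\label{add}
\rho(c_0,c_1)+\rho(c_1,c_2)=\rho(c_0,c_2)
\end{equation}
whenever $c_0,c_1,c_2$ are the layers of a graded map on $\{0,1,2\}\times\{0,1\}^{d-1}$. For $d=0$ every function is a cocycle.
\end{definition}

By symmetry, (\ref{add}) holds in every direction. It implies $\rho(c_0,c_0)=0$ and $\rho(c_1,c_0)=-\rho(c_0,c_1)$. Every $g:X\to Z$ gives a cocycle
$$\partial^dg(c)=\sum_{\omega\in\{0,1\}^d}(-1)^{|\omega|}g(c(\omega)),\qquad|\omega|=\omega_1+\dots+\omega_d.$$

\subsection{Cocycles on free groups}

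A graded group $F$ is {\bf free} if each $F_i$ is free abelian of finite rank. A function on $F$ or on $C^d(F)$ is {\bf periodic} if it is invariant under $NF$, respectively $NC^d(F)$, for some power $N$ of $q$.

\begin{lemma}\label{free}
If $F$ is free, then every periodic cocycle $\rho:C^d(F)\to Z$ equals $\partial^dg$ for a periodic $g:F\to Z$.
\end{lemma}

\begin{proof}
We use induction on $d$ and, for fixed $d$, on the rank of $F$. The case $d=0$ is trivial. If $d\geq1$ and $F=0$ then $\rho=0$. Otherwise write $F=F'\oplus\Z\tau$, where $\tau$ is a basis element of some $F_i$. Let $w=\min(i,d)$, let $\Phi$ be the face $\omega_1=\dots=\omega_w=1$, and put
$$\sigma(c)=\rho(c+\tau1_\Phi)-\rho(c).$$
Fix $s\leq w$. In direction $s$, the cube $c$ has layers $c_0,c_1$ and the cube $c+\tau1_\Phi$ has layers $c_0,c_2$, where $c_2$ is determined by $c_1$. These three layers form a graded map, so (\ref{add}) shows that $\sigma(c)$ depends only on $c_1$. We may therefore replace $c_0$ by $c_1$ without changing $\sigma(c)$. Doing so for $s=1,\dots,w$ gives $\sigma(c)=\sigma'(c|_\Phi)$ for a function $\sigma'$ on $C^{d-w}(F)$. Since $1_\Phi$ does not depend on the last $d-w$ coordinates, $\sigma'$ is a periodic cocycle. By induction $\sigma'=\partial^{d-w}g'$ with $g'$ periodic.

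Define $g$ by $g|_{F'}=0$ and $g(y+\tau)-g(y)=(-1)^wg'(y)$. If $g'$ has period $N$ and $mZ=0$, then $g$ has period $mN$. By construction, the cocycle $\rho-\partial^dg$ is invariant under adding $\tau1_\Phi$. Permutations and reflections change a cocycle at most by a sign, so the same holds for every face $\Phi$ of codimension $w$. These maps $\tau1_\Phi$ generate the cubes with values in $\Z\tau$. Hence $\rho-\partial^dg$ is pulled back from a periodic cocycle on $F'$, and the induction on the rank finishes the proof.
\end{proof}

\subsection{Small cocycles}

Now let the groups $X_i$ be compact and metrizable. Then so is $M(S,X)$, and the words ``random'' and ``almost every'' refer to Haar measure. We repeatedly use that continuous surjective homomorphisms preserve Haar measure. A {\bf measurable cocycle} is a Borel function $C^d(X)\to Z$ that satisfies the cocycle identities almost everywhere. A random cube rooted at $y$ is $y+c$, where $c$ is random in the group of cubes with root $0$. Each of its other vertices is uniformly distributed in $X$.

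\begin{lemma}\label{small}
Let $d\geq1$ and let $\rho:C^d(X)\to Z$ be a measurable cocycle with $\Prob(\rho\neq0)\leq\eta<1/(d2^d)$. Then $\rho=\partial^dg$ almost everywhere for a Borel function $g$ with $\Prob(g\neq0)\leq2\eta$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a random graded map on $\{0,1,2\}^d$. If $a$ and $b$ differ in every coordinate, let $\gamma[a,b]$ be the restriction of $\gamma$ to $\prod_s\{a_s,b_s\}$, with $a_s$ in the role of $0$. This is a random cube. We need two facts.
\begin{enumerate}
\item[(i)] Suppose that $a,b,b'$ pairwise differ in every coordinate. Given $\gamma(a)=y$, the cubes $\gamma[a,b]$ and $\gamma[a,b']$ are independent random cubes rooted at $y$. Indeed, every pair of cubes with a common root $y$ occurs: extend each to $\{0,1,2\}^d$ by treating the missing symbol in coordinate $s$ as $a_s$, add the two extensions, and subtract $y$.
\item[(ii)] If $\{a_s,b_s\}=\{1,2\}$ for some $s$, then $\gamma[a,b]$ is independent of $\gamma(\mathbf0)$. Indeed, we can add any constant to $\gamma$ on the layer where coordinate $s$ is $0$.
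\end{enumerate}

Let $g(y)$ be the most likely value of $\rho$ on a random cube rooted at $y$, with ties broken by a fixed order on $Z$. Move $b$ from $\mathbf1$ to $\mathbf2$ one coordinate at a time. By (\ref{add}), each step changes $\rho(\gamma[\mathbf0,b])$ by the value of $\rho$ on a cube as in (ii). So by (i), for almost every $y$, the values of $\rho$ on two independent cubes rooted at $y$ agree with probability at least $1-d\eta$. Consequently
\begin{equation}\label{vote}
\Prob\bigl(\rho(c)=g(y)\mid c(\mathbf0)=y\bigr)\geq1-d\eta\quad\text{for almost every }y.
\end{equation}
In particular $\Prob(g\neq0)\leq\eta/(1-d\eta)\leq2\eta$.

Applying (\ref{add}) in each direction gives, almost surely,
$$\rho(\gamma[\mathbf0,\mathbf1])=\sum_{\omega\in\{0,1\}^d}(-1)^{|\omega|}\rho(\gamma[\omega,\mathbf2]).$$
Condition on $\gamma[\mathbf0,\mathbf1]=c$. By (i), applied to $\omega,\mathbf1-\omega,\mathbf2$, each $\gamma[\omega,\mathbf2]$ is then a random cube rooted at $c(\omega)$. By (\ref{vote}), for almost every $c$ the right side equals $\partial^dg(c)$ with probability at least $1-2^dd\eta>0$. Thus $\rho(c)=\partial^dg(c)$.
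\end{proof}

\subsection{Descent to a finite quotient}

\begin{lemma}\label{descent}
Let $X$ be a profinite metrizable graded group, let $d\geq1$, and let $\rho:C^d(X)\to Z$ be a measurable cocycle. There are an open subgroup $V=\prod V_i$, a Borel function $g:X\to Z$ and a cocycle $\bar\rho:C^d(X/V)\to Z$ such that
$$\rho(c)=\partial^dg(c)+\bar\rho(c\bmod V)\quad\text{for almost every }c.$$
\end{lemma}

\begin{proof}
Let $\eta=1/(6d2^d)$. Translation is continuous in measure, so we can choose $V$ such that $\Prob_c(\rho(c+t)\neq\rho(c))\leq\eta$ for all $t\in C^d(V)$. The function $\rho(c+t)-\rho(c)$ is a measurable cocycle on the graded group $X\times V=\prod(X_i\times V_i)$. By Lemma~\ref{small} it equals $\partial^dG$ almost everywhere, where $\Prob(G\neq0)\leq2\eta$.

On $X\times V\times V$ put
$$G'(y,v,v')=G(y,v+v')-G(y,v)-G(y+v,v').$$
Then $\partial^dG'=0$ almost everywhere and $\Prob(G'\neq0)\leq6\eta\leq2^{-d}$. For a random cube with any given root, $G'$ vanishes at all the other vertices with positive probability. Hence $G'=0$ almost everywhere. In other words,
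$$G(y,y'-y)=G(y,y''-y)-G(y',y''-y')$$
for almost all $y,y',y''$ in each coset of $V$. Fix a typical $y''$ in each coset and set $g(y)=-G(y,y''-y)$. Then $G(y,v)=g(y+v)-g(y)$ almost everywhere.

It follows that $\rho-\partial^dg$ is almost everywhere constant on each coset of $C^d(V)$. By (\ref{expand}) we have $C^d(X)/C^d(V)=C^d(X/V)$, so these constants define $\bar\rho$. It satisfies the cocycle identities almost everywhere, and therefore everywhere, because $X/V$ is finite.
\end{proof}

\section{Application to the Gowers norms}\label{sec:gowers}

Fix a nonprincipal ultrafilter on $\mathbb N$. We use the following standard facts (see \cite{ES}). An ultraproduct of nonempty finite sets carries a complete probability measure, the Loeb measure. The integral of an ultralimit of uniformly bounded functions is the ultralimit of their averages. A measurable function with finite range agrees almost everywhere with an ultralimit of functions into that range. A product of ultraproducts is given its own Loeb measure, and Fubini's theorem holds for it: almost all sections of a bounded measurable function are measurable, and its integral equals either iterated integral. On ultraproducts of finite abelian groups, translations and ultralimits of surjective homomorphisms preserve the measure.

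All our $\sigma$-algebras contain the null sets. Fubini's theorem has the following consequence.

\medskip
\noindent{\bf Averaging principle.} {\it If $G(x,t)$ is bounded and measurable, and $G(\cdot,t)$ is $\cF$-measurable for almost every $t$, then $\E_tG(\cdot,t)$ is $\cF$-measurable.}
\medskip

\noindent Indeed, the average is orthogonal to every bounded $g$ with $\E(g|\cF)=0$.

Let $\bA$ be an ultraproduct of finite abelian groups. A cube in $\bA$ is a map $c(\omega)=x+\omega\cdot h$, and we identify it with $(x,h)\in\bA^{d+1}$. Let $\cC$ denote complex conjugation. The $U_d$ seminorms on $\bA$ are defined by the same formula as before, and the Gowers--Cauchy--Schwarz inequality \cite{Go} holds with the same proof:
\begin{equation}\label{gcs}
\Bigl|\E_c\prod_{\omega\in\{0,1\}^d}\cC^{|\omega|}f_\omega(c(\omega))\Bigr|\leq\prod_\omega\|f_\omega\|_{U_d}.
\end{equation}
We call the average on the left a Gowers product. If $G$ is bounded and measurable on $\bA^l$ and $t$ runs over one coordinate axis, then $|\E G|^2\leq\E_z|\E_tG(z+t)|^2=\E_{z,t}\Delta_tG(z)$. Iteration gives
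\begin{equation}\label{cs}
|\E G|^{2^i}\leq\E_{z,t_1,\dots,t_i}\Delta_{t_1}\cdots\Delta_{t_i}G(z),
\end{equation}
where each $t_r$ runs over a prescribed axis and axes may be repeated.

\subsection{Higher order characters}

\begin{lemma}\label{char}
Let $k\geq1$ and let $\cF$ be a translation invariant $\sigma$-algebra on $\bA$ such that, for bounded measurable $g$,
\begin{equation}\label{hyp}
\|g\|_{U_k}=0\iff\E(g|\cF)=0.
\end{equation}
Let $f$ be bounded and measurable with $\|f\|_{U_{k+1}}>0$. Then there is a measurable $\chi$ with $|\chi|=1$ such that $\E(f\overline\chi|\cF)\neq0$ and $\Delta_h\chi$ is $\cF$-measurable for every $h$.
\end{lemma}

\begin{proof}
{\it An algebra of kernels.} For a bounded measurable $K$ on $\bA^2$ put $K_h(x)=K(x,x+h)$. Let $\cK$ be the space of those $K$ for which $K_h$ is $\cF$-measurable for almost every $h$. We let kernels act on $L^2(\bA)$ by $Ku(x)=\E_yK(x,y)u(y)$. These operators are Hilbert--Schmidt by Bessel's inequality, hence compact, and their images consist of bounded functions. The space $\cK$ is closed under adjoints and $L^\infty$ limits. By the averaging principle it is closed under composition, since
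\begin{equation}\label{comp}
(KL)_h(x)=\E_tK_t(x)L_{h-t}(x+t).
\end{equation}

For every bounded measurable $L$ on $\bA^2$ we have
\begin{equation}\label{perp}
L\perp\cK\iff\|L_h\|_{U_k}=0\text{ for almost every }h.
\end{equation}
The implication from right to left follows from (\ref{hyp}). For the converse, consider the dual function
$$Dg(x)=\E_{t\in\bA^k}\prod_{\omega\neq\mathbf0}\cC^{|\omega|+1}g(x+\omega\cdot t).$$
By (\ref{gcs}) it is orthogonal to every bounded function of $U_k$ norm zero, so it is $\cF$-measurable. The kernel with $K_h=D(L_h)$ therefore lies in $\cK$, and $(L,K)=\E_h\|L_h\|_{U_k}^{2^k}$. This proves (\ref{perp}).

Write $uv^*$ for the kernel $u(x)\overline{v(y)}$, so that $(K,uv^*)=(Kv,u)$ and $(uu^*)_h=\Delta_hu$. By (\ref{perp}), $uu^*\perp\cK$ if and only if $\|u\|_{U_{k+1}}=0$.

\smallskip
{\it A minimal projection.} Call a finite dimensional space $W$ of bounded functions {\it admissible} if $\cK$ contains $\Pi_W=\sum u_iu_i^*$, where $(u_i)$ is an orthonormal basis of $W$. If $K\in\cK$ is self-adjoint, then its eigenspace $W$ for an eigenvalue $\lambda\neq0$ is admissible. To see this, take polynomials $p_n$ that converge uniformly to $\lambda^{-2}1_{\{\lambda\}}$ on the spectrum of $K$. The kernels $Kp_n(K)K$ lie in $\cK$. Their values are $\bigl(p_n(K)K(\cdot,y),K(\cdot,x)\bigr)$, so they converge in $L^\infty$ to $\Pi_W$.

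Since $\|f\|_{U_{k+1}}>0$, some self-adjoint $K\in\cK$ has $(Kf,f)\neq0$. By the spectral theorem, some admissible space $W$ is not orthogonal to $f$. Choose one of least dimension. For self-adjoint $K\in\cK$ and large $C$, the eigenspaces of $\Pi_WK\Pi_W+C\Pi_W$ split $W$ into admissible spaces, so one of them is all of $W$. By linearity, the compression of every $K\in\cK$ to $W$ is a scalar.

\smallskip
{\it The space $W$ is a line.} Suppose that $u,v\in W$ are orthonormal. Then $uv^*$ and $uu^*-vv^*$ are orthogonal to $\cK$. By (\ref{perp}), for almost every $h$,
$$\|(uv^*)_h\|_{U_k}=0\qquad\text{and}\qquad\|\Delta_hu-\Delta_hv\|_{U_k}=0.$$
Consider the Gowers product of dimension $k+1$ with $u$ on the face $\omega_1=0$ and $v$ on the face $\omega_1=1$. Pairing the vertices along the first direction shows that it equals $\E_h\|(uv^*)_h\|_{U_k}^{2^k}=0$. Pairing them along the second direction writes it as an average over $h$ of $k$-dimensional Gowers products with entries $\Delta_hu$ and $\Delta_hv$. By (\ref{gcs}) each $\Delta_hv$ can be replaced by $\Delta_hu$, so the product also equals $\|u\|_{U_{k+1}}^{2^{k+1}}$. Thus $uu^*\perp\cK$, which contradicts $(\Pi_Wu,u)=1$.

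\smallskip
{\it Normalization.} We now have a bounded unit vector $u$ with $uu^*\in\cK$ and $(f,u)\neq0$. Formula (\ref{comp}) with $K=L=uu^*$ shows that $\Delta_hu$ is $\cF$-measurable for every $h$. In particular $|u|$ is $\cF$-measurable. Let $S=\{u\neq0\}$. By Fubini's theorem, every set of positive measure meets some translate of $S$ in positive measure. So countably many translates $S-t_i$, with $t_1=0$, cover almost all of $\bA$. Put $\chi(x)=u(x+t_i)/|u(x+t_i)|$ for the first $i$ with $x+t_i\in S$, and $\chi=1$ on the remaining null set. Every $\Delta_h\chi$ is $\cF$-measurable, and $(f\overline\chi,|u|)=(f,u)\neq0$.
\end{proof}

\subsection{Polynomials and their lifts}

Fix a sequence $(n_j)$, and let $\bB$ be the ultraproduct of the groups $B_j=\Z_{q^j}^{n_j}$. From now on $m$ denotes a power of $q$. The ultraproduct $\bA_m$ of the groups $\Z_m^{n_j}$ is a quotient of $\bB$. A function on $\bB$ has {\bf period} $m$ if it is pulled back from a measurable function on $\bA_m$, and it is periodic if this holds for some $m$.

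Put $\nabla_tP(x)=P(x+t)-P(x)$. A map between abelian groups has {\bf degree} $i$ if every product of $i+1$ operators $\nabla_t$ annihilates it. A {\bf polynomial} of degree $i$ from $\bB$ to a $q$-group $Z$ is an ultralimit of maps $B_j\to Z$ of degree $i$.

\begin{lemma}\label{lift}
Let $P:\bB\to Z$ be a polynomial of degree $i\geq1$. If $mZ=0$ then $P$ has period $m^i$. If $Z'\to Z$ is a surjective homomorphism of $q$-groups, then $P$ lifts to a polynomial $\bB\to Z'$ of degree $i$.
\end{lemma}

\begin{proof}
Any map $Q$ of degree $i$, on any abelian group, satisfies
\begin{equation}\label{binom}
Q(x+Nt)-Q(x)=\sum_{r=1}^i\binom Nr\nabla_t^rQ(x).
\end{equation}
For $N=m^i$ these coefficients are divisible by $m$, because $N$ divides $r\binom Nr$ and no prime divides $r$ more than $i-1$ times. This gives the period.

For the lift, regard the maps defining $P$ as maps on $\Z^{n_j}$. By Newton's formula they have the form $\sum_{|\alpha|\leq i}z_\alpha\prod_s\binom{x_s}{\alpha_s}$ with $z_\alpha\in Z$. Lifting the coefficients gives maps $\Z^{n_j}\to Z'$ of degree $i$. By (\ref{binom}) they descend to $B_j$ for all large $j$.
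\end{proof}

Let $\T_m=\frac1m\Z/\Z$ and $e(\theta)=e^{2\pi\sqrt{-1}\theta}$. Let $\cP_i$ be the group of polynomials of degree $i$ on $\bB$ with values in some $\T_m$. Lemma~\ref{lift}, applied to multiplication by $q$ from $\T_{qm}$ to $\T_m$, gives $q\cP_i=\cP_i$. Let $\cY_i$ be the $\sigma$-algebra generated by $\cP_i$. It is translation invariant, and the functions $e(P)$ with $P\in\cP_i$ span a dense subspace of $L^2(\cY_i)$. For $i\geq1$ let $\cL_i$ be the group of $\cY_{i-1}$-measurable elements of $\cP_i$.

\begin{theorem}\label{limit}
The following hold for every $k\geq1$.
\begin{enumerate}
\item[(a)] If $f$ is bounded, has period $m$ and satisfies $\|f\|_{U_{k+1}}>0$, then there is $P\in\cP_k$ with $mP=0$ and $\|fe(-P)\|_{U_k}>0$.
\item[(b)] There is a subgroup $\cH_k$ with $\cP_k=\cL_k\oplus\cH_k$.
\end{enumerate}
\end{theorem}

\subsection{The induction step}

Fix $k\geq1$ and assume Theorem~\ref{limit} for all smaller values and all $m$. For $1\leq i\leq k$ and bounded periodic $g$ we then have
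\begin{equation}\label{ind}
\|g\|_{U_i}=0\iff\E(g|\cY_{i-1})=0.
\end{equation}
Indeed, (\ref{cs}) gives $|(g,e(Q))|\leq\|g\|_{U_i}$ for $Q\in\cP_{i-1}$. Conversely, suppose that $\|g\|_{U_i}>0$. Since polynomials are periodic, we can apply (a) in degrees $i-1,\dots,1$. This gives $Q\in\cP_{i-1}$ with $|(g,e(Q))|=\|ge(-Q)\|_{U_1}>0$.

\begin{lemma}\label{zeroone}
Let $1\leq i\leq k$, and let $g$ be bounded and periodic with $\|g\|_{U_i}>0$. If every $\Delta_tg$ is $\cY_{i-1}$-measurable, then so is $g$.
\end{lemma}

\begin{proof}
By (\ref{ind}) there is $Q\in\cP_{i-1}$ with $(e(Q),g)\neq0$. Apply the averaging principle to the identity $(e(Q),g)\,g(x)=\E_t\Delta_tg(x)\,e(Q(x+t))$.
\end{proof}

In particular, $\|e(P)\|_{U_i}=0$ whenever $i<k$ and $0\neq P\in\cH_i$.

Given countable subgroups $H_i\leq\cH_i$ for $1\leq i<k$, let $X_i=\mathrm{Hom}(H_i,\mathbb R/\Z)$ and $X=X_1\times\dots\times X_{k-1}$. The $H_i$ are countable torsion groups, so $X$ is profinite and metrizable. Define $\pi:\bB\to X$ by $\pi_i(x)(P)=P(x)$. The map $\pi_i$ has degree $i$.

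\begin{lemma}\label{equi}
Let $S=S_1\times\dots\times S_d$ be a box with $d\geq1$. Choose $z=(z_{s,b})_{s\leq d,\,b\in S_s}$ at random in the corresponding power of $\bB$, and put $\gamma(a)=\sum_sz_{s,a_s}$. Then $\pi\circ\gamma$ is Haar distributed in $M(S,X)$.
\end{lemma}

\begin{proof}
Expanding $\pi_i(\gamma(a))=\prod_s(1+\nabla_{z_{s,a_s}})\pi_i(0)$ shows that $\pi\circ\gamma$ is graded. Let $\xi$ be a nontrivial character of $M(S,X)=\prod_lM(S,X_l)$, and let $i$ be the largest index on whose factor $\xi$ is nontrivial. Characters of $M(S,X_l)$ extend to $X_l^S$, so there are $P_{l,a}\in H_l$ with
$$\xi(y)=e\Bigl(\sum_{l\leq i}\sum_{a\in S}y_l(a)(P_{l,a})\Bigr),\qquad\xi(\pi\circ\gamma)=e\Bigl(\sum_{l\leq i}\sum_{a\in S}P_{l,a}(\gamma(a))\Bigr).$$
The $i$-th factor is generated by the maps $y1_\Phi$, where $y\in X_i$ and $\Phi=\{a:a_{s_1}=b_1,\dots,a_{s_i}=b_i\}$, with repeated conditions allowed. Hence $P=\sum_{a\in\Phi}P_{i,a}$ is nonzero for some such $\Phi$.

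Apply (\ref{cs}) along the axes of $z_{s_1,b_1},\dots,z_{s_i,b_i}$. The terms with $l<i$ or $a\notin\Phi$ disappear. The $i$-fold derivatives of the other terms do not depend on the base point, so they add up to the $i$-fold derivative of $P$. Thus $|\E\,\xi(\pi\circ\gamma)|\leq\|e(P)\|_{U_i}=0$.
\end{proof}

Let $\cV$ be the $\sigma$-algebra on the $(k+1)$-cubes of $\bB$ generated by the maps $c\mapsto Q(c(\omega))$, where $Q\in\cP_{k-1}$ and $\omega\in\{0,1\}^{k+1}$. We abbreviate $\partial^{k+1}$ to $\partial$. Both parts of Theorem~\ref{limit} will come from the next lemma.

\begin{lemma}\label{integrate}
Let $\psi:\bB\to\T_m$ be measurable and suppose that $\partial\psi$ is $\cV$-measurable. Then there is $P\in\cP_k$ with $mP=0$ such that $\psi-P$ is $\cY_{k-1}$-measurable.
\end{lemma}

\begin{proof}
By (b) in lower degrees, $\cH_1,\dots,\cH_{k-1}$ generate $\cY_{k-1}$. A measurable function involves only countably many generators. So we can choose the groups $H_i$ such that $\partial\psi(c)=\rho(\pi\circ c)$ almost everywhere, for a Borel function $\rho:C^{k+1}(X)\to\T_m$. Since $\partial\psi$ satisfies the cocycle identities, Lemma~\ref{equi} shows that $\rho$ is a measurable cocycle.

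Take $V$, $g$ and $\bar\rho$ from Lemma~\ref{descent}. The group $X_i/V_i$ is dual to a finite subgroup of $H_i$. It is therefore a $q$-group, and $\pi_i\bmod V_i$ is a polynomial of degree $i$. Choose a free graded group $F$ with surjective homomorphisms $F_i\to X_i/V_i$. By Lemma~\ref{free}, the pullback of $\bar\rho$ to $F$ is $\partial g'$ for a periodic $g'$. Let $N$ be a power of $q$ that is a period of $g'$ and annihilates $X/V$. Then the pullback of $\bar\rho$ to $F/NF$ is also $\partial g'$.

By Lemma~\ref{lift}, $\pi_i\bmod V_i$ lifts to a polynomial $\pi_i':\bB\to F_i/NF_i$ of degree $i$. The map $\pi'=(\pi_i')_{i<k}$ is $\cY_{k-1}$-measurable and, like $\pi$, it sends cubes to cubes. Therefore
$$\psi'=\psi-g\circ\pi-g'\circ\pi'$$
satisfies $\partial\psi'=0$ almost everywhere, and $\psi-\psi'$ is $\cY_{k-1}$-measurable.

Up to a null set, $\psi'$ is an ultralimit of maps $\psi_j:B_j\to\T_m$, and $\eta_j=\Prob(\partial\psi_j\neq0)$ has ultralimit $0$. Apply Lemma~\ref{small} to the finite graded group whose only factor is $B_j$. For a set of $j$ in the ultrafilter we get $\partial\psi_j=\partial g_j$ with $\Prob(g_j\neq0)\leq2\eta_j$. The maps $\psi_j-g_j$ have degree $k$, and their ultralimit $P$ equals $\psi'$ almost everywhere.
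\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}(b)]
Let $Q\in\cL_k$. Choose $Q'\in\cP_k$ with $qQ'=Q$. Choosing a $q$-th root of each value of $Q$ also gives a $\cY_{k-1}$-measurable function $g$ with $qg=Q$. Then $\psi=Q'-g$ takes values in $\T_q$, and $\partial\psi=-\partial g$ is $\cV$-measurable. Lemma~\ref{integrate} gives $P\in\cP_k$ with $qP=0$ and $Q'-P\in\cL_k$. Since $q(Q'-P)=Q$, we have shown that $q\cL_k=\cL_k$. Every element of $\cL_k$ is annihilated by a power of $q$, so $\cL_k$ is divisible. A divisible subgroup of an abelian group is a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}(a)]
Let $\cF$ consist of the measurable subsets of $\bA_m$ whose preimages lie in $\cY_{k-1}$. For $Q\in\cP_{k-1}$, the average of $e(Q)$ over the fibres of $\bB\to\bA_m$ is $\cF$-measurable by the averaging principle. It has the same scalar product as $e(Q)$ with every bounded function of period $m$. Hence (\ref{ind}) implies (\ref{hyp}). Lemma~\ref{char} now gives a function $\chi$ of period $m$ and absolute value one such that $\E(f\overline\chi|\cY_{k-1})\neq0$ and every $\Delta_h\chi$ is $\cY_{k-1}$-measurable. By (\ref{ind}) we have $\|\Delta_h\chi\|_{U_k}>0$ for every $h$, so $\|\chi\|_{U_{k+1}}>0$.

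For a $(k+1)$-cube $c$ put $R(c)=\prod_\omega\cC^{|\omega|}\chi(c(\omega))$. If $c'$ is a random cube then so is $c+c'$. Thus, for {\it every} $c$,
\begin{equation}\label{avg}
\|\chi\|_{U_{k+1}}^{2^{k+1}}R(c)=\E_{c'}R(c)\overline{R(c+c')}=\E_{c'}\prod_\omega\cC^{|\omega|}\bigl(\Delta_{c'(\omega)}\chi\bigr)(c(\omega)).
\end{equation}
By the averaging principle, $R$ is $\cV$-measurable.

We next show that $\chi^m$ is $\cY_{k-1}$-measurable. For $h\in\bB^k$ put $J(x,h)=\Delta_{h_1}\cdots\Delta_{h_k}\chi(x)$. Since $\chi$ has period $m$, the product $\prod_{l=0}^{m-1}J(x+lh_1,h)$ telescopes to $1$. Therefore
$$J(x,h)^m=\prod_{l=0}^{m-1}J(x,h)\overline{J(x+lh_1,h)}=\prod_{l=0}^{m-1}R(x,h_1,\dots,h_k,lh_1).$$
Each vertex of the cubes on the right has the form $x+a\cdot h$ with $a\in\Z^k$, and so is uniformly distributed. Apply (\ref{avg}) to these cubes. The averaging principle shows that $J^m$ is measurable with respect to the functions $Q(x+a\cdot h)$, where $Q\in\cP_{k-1}$ and $a\in\Z^k$. As $J^m\neq0$, there is a finite sum $Q^*$ of such functions with $\E\,J^me(-Q^*)\neq0$. Now apply (\ref{cs}) along the axes of $h_1,\dots,h_k$. This removes $Q^*$, which has degree $k-1$, and every factor of $J^m$ except the one at $x+h_1+\dots+h_k$. We obtain $\|\chi^m\|_{U_k}>0$. By Lemma~\ref{zeroone}, $\chi^m$ is $\cY_{k-1}$-measurable.

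Let $w$ be a $\cY_{k-1}$-measurable $m$-th root of $\chi^m$. Then $\chi=w\,e(\psi)$ with $\psi:\bB\to\T_m$, and $\partial\psi$ is $\cV$-measurable because $R$ is. By Lemma~\ref{integrate} we have $\chi=w'e(P)$, where $w'$ is $\cY_{k-1}$-measurable, $P\in\cP_k$ and $mP=0$. Finally
$$\E(fe(-P)|\cY_{k-1})=w'\,\E(f\overline\chi|\cY_{k-1})\neq0,$$
so $\|fe(-P)\|_{U_k}>0$ by (\ref{ind}). This completes the induction.
\end{proof}

\subsection{Return to finite groups}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{ext}]
Suppose that Theorem~\ref{ext} fails for some $q,k,\epsilon$. For each $j$ take a counterexample $f_j$ for $\delta=1/j$, on a group of rank $n_j$. As a function on $\Z_N^{n_j}$, it factors through $\Z_q^{n_j}$. The ultralimit of the $f_j$ therefore defines a function $f$ on $\bB$ of period $q$, with $\|f\|_{U_{k+1}}\geq\epsilon$.

Put $m_i=q^{k!/i!}$, so that $m_k=q$, $m_{i-1}=m_i^i$ and $m_0=N$. Apply Theorem~\ref{limit}(a) in degrees $i=k,\dots,1$. At stage $i$ the current function has period $m_i$, and we multiply it by $e(-P_i)$ for some $P_i\in\cP_i$ with $m_iP_i=0$. By Lemma~\ref{lift} the product has period $m_{i-1}$. At the end we have $(f,e(P_1+\dots+P_k))\neq0$.

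Write $P_i$ as an ultralimit of maps $P_{i,j}:B_j\to\T_{m_i}$ of degree $i$. By (\ref{binom}) they factor through $\Z_N^{n_j}$ for large $j$. For a set of $j$ in the ultrafilter, the functions
$$\phi_1=e(P_{1,j}+\dots+P_{k-1,j}),\qquad\phi_2=e(P_{k,j})$$
satisfy $|(f_j,\phi_1\phi_2)|\geq1/j$. This contradicts the choice of $f_j$. So Theorem~\ref{ext} holds, and with it Theorem~\ref{main}.
\end{proof}

\subsection{The Tao--Ziegler theorem}

\begin{proof}[Proof of Theorem~\ref{tz}]
We use induction on $k$. For $k=0$ take $\phi=1$. For $1\leq k<p$, apply Theorem~\ref{ext} with $q=p$ to get $\phi_1,\phi_2$ on $B$ with $|(f,\phi_1\phi_2)|\geq\delta_0$, where $\delta_0>0$ depends only on $p,k,\epsilon$. We have $\phi_2^p=1$, and $p$ divides $\binom pr$ for $1\leq r\leq k$. So (\ref{binom}) shows that $\phi_2$ is a function on $B/pB=\Z_p^n$. Since $\phi_1$ has degree $k-1$, inequality (\ref{cs}) on $B$ gives
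$$\|f\overline{\phi_2}\|_{U_k}\geq|(f\overline{\phi_2},\phi_1)|\geq\delta_0.$$
This norm is the same on $B$ as on $\Z_p^n$. Apply the induction hypothesis to $f\overline{\phi_2}$, and multiply the resulting phase polynomial by $\phi_2$.
\end{proof}

\end{document}
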